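\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\operatorname{Prob}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Prime number races of prescribed bias without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli proved that the logarithmic densities of the races between quadratic non-residues and residues are dense in $[\frac12,1]$. Besides the Generalized Riemann Hypothesis (GRH), he assumed that the ordinates of the zeros satisfy no linear relation. We obtain the same limit points, and the same Gaussian law, from GRH and two much weaker conditions. The first is that the trivial solutions dominate the single equation $\gamma_1+\gamma_2+\gamma_3+\gamma_4=0$. The second is that a fixed number of randomly chosen ordinates are linearly independent with probability tending to $1$. For races between non-split and split primes in multiquadratic fields, we show that GRH and a bound on the multiplicities of differences of zeros are enough. Our main tool is a fourth moment theorem for trigonometric sums with arbitrary real frequencies.
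\end{abstract}

\maketitle

\section{Introduction and statement of results}

Chebyshev's observation that the primes congruent to $3$ modulo $4$ usually outnumber those congruent to $1$ was made quantitative by Rubinstein and Sarnak \cite{RS}. Given disjoint non-empty sets $A,B\subset(\Z/q\Z)^\times$, one asks how often
\begin{equation}\label{race}
\frac1{|A|}\sum_{a\in A}\pi(x;q,a)>\frac1{|B|}\sum_{b\in B}\pi(x;q,b).
\end{equation}
Let $\underline\delta(q;A,B)$ and $\overline\delta(q;A,B)$ be the lower and upper limits, as $Y\to\infty$, of the proportion of $y\in[0,Y]$ for which $x=e^y$ satisfies \eqref{race}. When they agree, their common value is the logarithmic density $\delta(q;A,B)$. A statement about $\delta^*$ will mean that it holds for both $\underline\delta$ and $\overline\delta$.

Two conjectures underlie most of what is known about these densities. The \textbf{Generalized Riemann Hypothesis} (GRH) puts the non-trivial zeros of every Dirichlet $L$-function at points $\frac12+i\gamma$ with $\gamma$ real. The \textbf{Linear Independence Hypothesis} (LI) asserts that the non-negative ordinates $\gamma$ attached to the characters modulo $q$, listed with multiplicity, are linearly independent over $\Q$.

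Throughout, $q>1$ is odd and squarefree, $\X_q$ is the group of real characters modulo $q$, and $\rho(q)=|\X_q|=2^{\omega(q)}$. Let $R$ and $NR$ be the sets of squares and non-squares in $(\Z/q\Z)^\times$. Fiorilli \cite[Theorem 1.1]{Fi} discovered that the race between them can have any amount of bias: under GRH and LI,
\begin{equation}\label{closure}
\overline{\{\delta(q;NR,R)\}}=\Big[\frac12,1\Big].
\end{equation}
For the endpoint $1$, which only requires Chebyshev's inequality, he replaced LI by a bound on the multiplicities of the zeros \cite[Theorem 1.2]{Fi}. The other points come from a central limit theorem, in which LI makes the contributions of the zeros independent.

Fiorilli and Jouve \cite{FJ} and Bailleul and Hayani \cite{BH} proved central limit theorems of this kind in number fields, again assuming linear independence. Martin and Ng \cite{MN} and Devin \cite{De} weakened LI in results on the existence and positivity of densities. Hayani \cite{Ha} dispensed with it for a different race, in which $p$ has weight $p^{-1/2}$. To our knowledge, the limit points in \eqref{closure} other than $1$ have only been obtained under LI.

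We will see that most of LI is unnecessary. Let $Z(q)$ be the multiset of ordinates of the non-trivial zeros of $\prod_{\chi\in\X_q,\,\chi\ne\chi_0}L(s,\chi)$. Each factor vanishes to even order at $s=\frac12$, so we can write $Z(q)=(\gamma_j)_{j\in\Z\setminus\{0\}}$ with $\gamma_{-j}=-\gamma_j$. Put
$$w(\gamma):=\Big(\frac14+\gamma^2\Big)^{-\frac12},\qquad \sigma_q^2:=\sum_jw(\gamma_j)^2.$$
A quadruple of indices is \emph{trivial} if it is a permutation of one of the form $(j,-j,l,-l)$. Define
$$\En(q):=\frac1{\sigma_q^4}\sum_{\substack{(j_1,j_2,j_3,j_4)\text{ non-trivial}\\ \gamma_{j_1}+\gamma_{j_2}+\gamma_{j_3}+\gamma_{j_4}=0}}w(\gamma_{j_1})w(\gamma_{j_2})w(\gamma_{j_3})w(\gamma_{j_4}).$$
For comparison, the trivial quadruples would contribute $3+o(1)$. Our two hypotheses concern a sequence of moduli $q\to\infty$.

\smallskip
The \textbf{Four-Term Hypothesis} (FT) is that $\En(q)\to0$.

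\smallskip
The \textbf{Generic Independence Hypothesis} (GI) is that, for every fixed $k$ and every large fixed $T$, the proportion of $k$-tuples of elements of $Z(q)\cap[-T,T]$ which are linearly dependent over $\Q$ tends to $0$.

\smallskip
We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{main}
Assume GRH. Along any sequence of moduli satisfying FT and GI,
\begin{equation}\label{law}
\delta^*(q;NR,R)=\Phi\bigg(\sqrt{\frac{2\rho(q)}{\log q}}\bigg)+o(1).
\end{equation}
If FT and GI hold as $q\to\infty$ through the odd squarefree integers, then for every $\eta\in[\frac12,1]$ there are moduli $q_n\to\infty$ with
$$\lim_{n\to\infty}\underline\delta(q_n;NR,R)=\lim_{n\to\infty}\overline\delta(q_n;NR,R)=\eta,$$
and these densities have no other limit points.
\end{theorem}

\begin{remark}
Both hypotheses follow from LI. Indeed, $\En(q)=0$ if LI holds for any four real characters at a time. If LI holds for one character at a time, then a rational subspace of dimension $k$ contains at most $2k\rho(q)$ elements of $Z(q)$. Since $Z(q)\cap[-T,T]$ has $\gg\rho(q)\log q$ elements, this gives GI.
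\end{remark}

\begin{remark}\label{example}
Conditions like FT and GI leave room for very many relations. Let $S\subset[M,2M]$ be a Sidon set of $\asymp\sqrt M$ integers, and let $\xi_1,\dots,\xi_D$ be linearly independent over $\Q$. The numbers $\pm s\xi_i$ with $s\in S$ satisfy no non-trivial four-term relation, and $k$ of them chosen at random are independent with probability $1-O(k^2/D)$. Yet they span a space of dimension $D$, which may tend to infinity arbitrarily slowly. The normalized sixth moment of the corresponding trigonometric sum is $\gg\sqrt M/D^2$, so the method of moments does not apply either.
\end{remark}

Theorem \ref{main} comes from an estimate which requires only GRH. Set
$$\kappa(q):=\sup_U\frac1{\sigma_q^2\dim U}\sum_{\gamma_j\in U}w(\gamma_j)^2,$$
where $U$ runs over the non-zero finite-dimensional $\Q$-subspaces of $\R$.

\begin{theorem}\label{quantitative}
Assume GRH. Then, with an absolute implied constant,
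$$\delta^*(q;NR,R)=\Phi\Big(\frac{\rho(q)-1}{\sigma_q}\Big)+O\Big((\En(q)+\kappa(q))^{\frac16}\Big).$$
\end{theorem}

We can drop GI altogether by enlarging the family of races. For a non-trivial subgroup $V$ of $\X_q$, let $R_V$ be the set of invertible classes on which every $\chi\in V$ equals $1$, and let $NR_V$ be its complement in $(\Z/q\Z)^\times$. A prime $p\nmid q$ lies in $R_V$ when it splits completely in the multiquadratic field attached to $V$. The choice $V=\X_q$ gives back $R$ and $NR$.

For $\chi\in\X_q\setminus\{\chi_0\}$, list the ordinates of $L(s,\chi)$ in $[-T,T]$ with multiplicity, and let $r_\chi(t,T)$ count the ordered pairs of different entries of this list whose difference is $t$. The \textbf{Difference Multiplicity Hypothesis} (DM) for a sequence $q\to\infty$ is that, for all fixed $A$ and $T$,
\begin{align}
\max_{t\in\R}\sum_{\chi}r_\chi(t,\log^3q)&\ll_A\frac{\rho(q)}{(\log q)^A},\label{DM1}\\
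\sum_\chi\max_{t\in\R}r_\chi(t,T)&=o(\rho(q)\log q).\label{DM2}
\end{align}
The left side of \eqref{DM1} is trivially $O(\rho(q)\log^5q)$. That of \eqref{DM2} is $O_T(\rho(q)\log q)$ if each $L(s,\chi)$ has simple zeros. Thus DM asks for small savings over trivial bounds, and nothing in it prevents all the ordinates from being rational.

\begin{theorem}\label{subgroups}
Assume GRH. Let $q$ run through a sequence satisfying DM, and let $K=K(q)$ be a power of $2$ with $K\asymp\log q$. Then all but a proportion $o(1)$ of the subgroups $V\subset\X_q$ of order $K$ satisfy
$$\delta^*(q;NR_V,R_V)=\Phi\bigg(\sqrt{\frac{2K}{\log q}}\bigg)+o(1).$$
If DM holds for the moduli $3,\ 3\cdot5,\ 3\cdot5\cdot7,\dots$, then for every $\eta\in[\frac12,1]$ there is a sequence of such races whose lower and upper densities both tend to $\eta$.
\end{theorem}

\begin{remark}
If $\En(q)=0$, then $\sum_\chi r_\chi(t,T)\le2$ for all $t$ and $T$. This implies DM for the moduli $3\cdot5\cdots p$, since $\rho(q)$ then exceeds every fixed power of $\log q$. So GRH and the absence of non-trivial four-term relations already give races of every limiting density in $[\frac12,1]$.
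\end{remark}

One would like to have these limit points under GRH alone, and we have not achieved this. The following proposition shows a situation which any such proof for $NR$ and $R$ would have to exclude.

\begin{proposition}\label{limitation}
Assume GRH. There is an absolute constant $T_0$ for which the following holds when $q$ is large. Suppose that $0\notin Z(q)$, that the distinct positive elements of $Z(q)$ are linearly independent over $\Q$, and that at most $\frac1{200}\log^2q$ of them lie in $(0,T_0]$. Then $\overline\delta(q;NR,R)\le\frac{23}{24}$.
\end{proposition}

In this situation the distinct ordinates can be spaced about $1/\log^2q$ apart. That is much finer than the mean spacing $1/\log q$ for a single $L$-function, and we know no way of ruling it out.

\section{The limiting distribution under GRH}

This section recalls how densities are expressed as probabilities when LI is not available. We assume GRH.

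Let $\Omega$ be the compact dual of the discrete group $\R$, with its Haar probability measure. Its characters $e_t$ ($t\in\R$) are orthonormal and satisfy $e_te_{t'}=e_{t+t'}$. Write $\gamma_\chi$ for the ordinates of $L(s,\chi)$ counted with multiplicity, and $m_\chi(\gamma)$ for the order of vanishing at $\frac12+i\gamma$. An interval $[u,u+1]$ contains $O(\log(q(|u|+2)))$ ordinates $\gamma_\chi$. Hence for $T\ge2$,
\begin{equation}\label{tails}
\sum_{|\gamma|>T}m_\chi(\gamma)w(\gamma)^2\ll\frac{\log(qT)}T,\qquad
\sum_{|\gamma|>T}m_\chi(\gamma)^2w(\gamma)^2\ll\frac{\log^2(qT)}T,
\end{equation}
where $\gamma$ runs over distinct real numbers. For $\chi\in\X_q\setminus\{\chi_0\}$ the real-valued functions
$$f_\chi^T:=\sum_{|\gamma_\chi|\le T}\frac{e_{\gamma_\chi}}{\frac12+i\gamma_\chi}$$
therefore converge in $L^2(\Omega)$ as $T\to\infty$. Call the limit $f_\chi$. By convention $\chi_0$ has no ordinates, so that $f_{\chi_0}$, $f^T_{\chi_0}$, $m_{\chi_0}$ and $r_{\chi_0}$ all vanish.

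\begin{lemma}\label{model}
Let $V$ be a non-trivial subgroup of $\X_q$, and put $X_V:=|V|-1+\sum_{\chi\in V}f_\chi$. Then
$$\P[X_V>0]\le\underline\delta(q;NR_V,R_V)\le\overline\delta(q;NR_V,R_V)\le\P[X_V\ge0].$$
\end{lemma}

\begin{proof}
By orthogonality, \eqref{race} holds for $NR_V$ and $R_V$ at $x=e^y$ exactly when
$$E(y):=-ye^{-y/2}\sum_{\chi\in V\setminus\{\chi_0\}}\sum_{p\le e^y}\chi(p)$$
is positive. Put $E_T(y):=|V|-1+\sum_{\chi\in V}\sum_{|\gamma_\chi|\le T}e^{i\gamma_\chi y}/(\frac12+i\gamma_\chi)$. The explicit formula gives
$$\lim_{T\to\infty}\limsup_{Y\to\infty}\frac1Y\int_1^Y|E(y)-E_T(y)|^2\,dy=0;$$
see \cite[\S2.1]{RS} and \cite[\S2]{Fi}. The bounded function $E_T$ has the same moments, in the sense of mean values, as $|V|-1+\sum_{\chi\in V}f_\chi^T$. Its limiting distribution is thus the law of that random variable. Letting $T\to\infty$, the limiting distribution of $E$ is the law of $X_V$. It remains to apply the portmanteau theorem to $(0,\infty)$ and $[0,\infty)$.
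\end{proof}

The next estimate is a case of \cite[Lemma 3.2]{Fi}.

\begin{lemma}\label{variance}
We have $\sigma_q^2=\frac12\rho(q)\log q+O(\rho(q)\log\log3q)$.
\end{lemma}

\begin{proof}
If $\chi$ has conductor $d>1$, then $\sum_{\gamma_\chi}w(\gamma_\chi)^2=\log d+O(\log\log3d)$, by \cite[Lemma 3.5]{FM} and Littlewood's bound for $\frac{L'}L(1,\chi)$. Each divisor of $q$ is the conductor of exactly one element of $\X_q$, and $\sum_{d\mid q}\log d=\frac12\rho(q)\log q$.
\end{proof}

\section{A fourth moment theorem}

Here we deduce Theorems \ref{main} and \ref{quantitative} from an unconditional result on trigonometric sums.

\begin{theorem}\label{fourth}
Let $J=\{\pm1,\dots,\pm n\}$. For $j\in J$ let $\lambda_j\in\R$ and $a_j\in\mathbb C$ satisfy $\lambda_{-j}=-\lambda_j$, $a_{-j}=\overline{a_j}$ and $\sum_j|a_j|^2=1$. Put
$$\En:=\sum_{\substack{(j_1,j_2,j_3,j_4)\ \mathrm{non\text{-}trivial}\\ \lambda_{j_1}+\lambda_{j_2}+\lambda_{j_3}+\lambda_{j_4}=0}}|a_{j_1}a_{j_2}a_{j_3}a_{j_4}|,\qquad
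\kappa:=\sup_U\frac1{\dim U}\sum_{\lambda_j\in U}|a_j|^2,$$
where $U$ runs over the non-zero finite-dimensional $\Q$-subspaces of $\R$. Then $F:=\sum_ja_je_{\lambda_j}$ satisfies
$$\sup_{x\in\R}\big|\P[F\le x]-\Phi(x)\big|\ll(\En+\kappa)^{\frac16},$$
with an absolute implied constant.
\end{theorem}

\begin{remark}
Nualart and Peccati \cite{NP} showed that the fourth moment governs normal convergence in a fixed Wiener chaos, and we borrow their use of a time change. Meckes \cite{Me} related the normality of a Laplace eigenfunction to the concentration of its squared gradient. The closest arithmetic result is that of Soundararajan and Xu \cite{SX}. They treat the frequencies $\log n$, assuming few four-term relations and that no prime is the largest prime factor of many $n$. Their proof reveals the coordinates of a torus one at a time, which requires each coordinate to bring in only a small part of the sum. We have no such coordinates, and will move in all directions at once.

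The term $\kappa$ cannot be omitted. The frequencies $\pm(m+\sqrt2\,m^2)$, $1\le m\le n$, have $\En=0$, but the limit law of the corresponding theta sums is not Gaussian (see \cite{CM}).
\end{remark}

We view the frequencies as lattice vectors, and first look for a Euclidean structure in which most pairs of them are nearly orthogonal. The following lemma is a form of the radial isotropy theorem of Barthe \cite{Ba} and Forster \cite{Fo}. The functional in its proof is that of the regularized Tyler estimator \cite{OT,SBP}.

\begin{lemma}\label{isotropy}
Let $(n_j)$ be a finite family of non-zero vectors in $\Z^d$, with weights $\nu_j\ge0$. Let $\kappa>0$, and suppose that $\sum_{n_j\in U}\nu_j\le\kappa\dim U$ for every subspace $U\subset\Q^d$. Then there is a positive definite matrix $A$ such that the unit vectors $u_j:=A^{1/2}n_j/|A^{1/2}n_j|$ satisfy
$$\sum_j\nu_j(u_j\cdot x)^2\le2\kappa|x|^2\qquad(x\in\R^d).$$
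\end{lemma}

\begin{proof}
For a positive definite $A$ with eigenvalues $\alpha_1,\dots,\alpha_d$, write $\ell(n):=n\cdot An$ and
$$\Psi(A):=2\kappa\log\det A-\sum_j\nu_j\log\ell(n_j)-\operatorname{tr}A.$$
We claim that $\Psi$ attains a maximum. Go through the $n_j$ with $\ell(n_j)<1$ in increasing order of $\ell(n_j)$, and keep those which are not in the span of their predecessors. Call the vectors kept $b_1,\dots,b_r$. For $t>0$, the $n_j$ with $\ell(n_j)<e^{-t}$ span a space of dimension $\#\{i:\ell(b_i)<e^{-t}\}$. Applying the hypothesis to this space and integrating over $t$ gives
$$\sum_j\nu_j\log^+\frac1{\ell(n_j)}\le\kappa\sum_{i\le r}\log\frac1{\ell(b_i)}.$$
The eigenvalues of the $r$-th exterior power of $A$ are products of $r$ of the $\alpha_h$, and $\det(b_i\cdot b_{i'})$ is a positive integer. By Hadamard's inequality,
$$\prod_{i\le r}\ell(b_i)\ge\det(b_i\cdot Ab_{i'})\ge\det(b_i\cdot b_{i'})\prod_{h\le d}\min(1,\alpha_h)\ge\prod_{h\le d}\min(1,\alpha_h).$$
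Therefore
$$\Psi(A)\le\sum_{h\le d}\Big(2\kappa\log\alpha_h+\kappa\log^+\frac1{\alpha_h}-\alpha_h\Big).$$
Each summand is bounded above, and tends to $-\infty$ as $\alpha_h$ tends to $0$ or to $\infty$. This proves the claim.

At a maximum the gradient of $\Psi$ vanishes, that is,
$$2\kappa A^{-1}-\sum_j\nu_j\frac{n_jn_j^{\mathsf T}}{\ell(n_j)}-I=0.$$
Multiplying by $A^{1/2}$ on both sides gives $\sum_j\nu_ju_ju_j^{\mathsf T}=2\kappa I-A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Put $\epsilon:=\En+\kappa>0$ and $\nu_j:=|a_j|^2$. We may assume that $\epsilon<1$. Let $J_0:=\{j:\lambda_j=0\}$ and $J_1:=J\setminus J_0$. Then $\sum_{j\in J_0}\nu_j\le\kappa$. Every quadruple from $J_0$ gives a relation, so $c_0:=\sum_{j\in J_0}a_j$ satisfies
\begin{equation}\label{constant}
c_0^4\le\Big(\sum_{j\in J_0}|a_j|\Big)^4\le\En+3\kappa^2\le3\epsilon.
\end{equation}

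The group generated by the $\lambda_j$ is isomorphic to some $\Z^d$. Let $n_j\in\Z^d$ correspond to $\lambda_j$. Then $F$ has the law of $c_0+\sum_{j\in J_1}a_je^{in_j\cdot\theta}$, where $\theta$ is uniform on $(\R/2\pi\Z)^d$. Apply Lemma \ref{isotropy} to $(n_j)_{j\in J_1}$, and set $v_j:=A^{1/2}n_j$ and $u_j:=v_j/|v_j|$. Taking $x=u_l$ and summing against $\nu_l$, we get
\begin{equation}\label{angles}
\sum_{j,l\in J_1}\nu_j\nu_l(u_j\cdot u_l)^2\le2\kappa.
\end{equation}

Let $(B_t)$ be a standard Brownian motion in $\R^d$, independent of $\theta$, and let $S$ be large. For $0\le t\le S$ define
$$Z_j(t):=\exp\Big(in_j\cdot\theta+iv_j\cdot B_t-\tfrac12|v_j|^2(S-t)\Big),\qquad M_t:=\sum_{j\in J_1}a_jZ_j(t).$$
By It\^o's formula $dZ_j=iZ_j\,v_j\cdot dB_t$, so $(M_t)$ is a bounded continuous real martingale. Since $\theta+A^{1/2}B_S$ is uniform modulo $2\pi$, the variable $c_0+M_S$ has the law of $F$. The quadratic variation of $M$ on $[0,S]$ is
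$$Q=-\sum_{j,l\in J_1}a_ja_l\,(v_j\cdot v_l)\int_0^SZ_j(t)Z_l(t)\,dt.$$
The terms with $l=-j$ add up to $\sum_{j\in J_1}\nu_j(1-e^{-|v_j|^2S})$. We fix $S$ so large that this is $1+O(\epsilon)$ and that $|M_0|\le\epsilon$.

The other terms add up to
$$Q'=\sum_{l\ne-j}b_{jl}\,e^{i(n_j+n_l)\cdot\theta},$$
where $b_{jl}$ depends only on the Brownian path, and
$$|b_{jl}|\le|a_ja_l|\,\frac{2|v_j\cdot v_l|}{|v_j|^2+|v_l|^2}\le|a_ja_l|\,|u_j\cdot u_l|.$$
Note that the lengths $|v_j|$, over which we have no control, have disappeared. Averaging first over $\theta$, we find that
$$\E|Q'|^2\le\sum_{\substack{l\ne-j,\ l'\ne-j'\\ \lambda_j+\lambda_l=\lambda_{j'}+\lambda_{l'}}}|a_ja_la_{j'}a_{l'}|\,|u_j\cdot u_l|\,|u_{j'}\cdot u_{l'}|.$$
The terms in which $(j,l,-j',-l')$ is non-trivial contribute at most $\En$. In the remaining ones $(j',l')$ equals $(j,l)$ or $(l,j)$, and these contribute at most $4\kappa$ by \eqref{angles}. Hence $\E|Q-1|\ll\epsilon^{1/2}$.

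By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, \S1]{RY}, an enlargement of the probability space carries a standard Brownian motion $(\beta_t)$, in a filtration for which $Q$ is a stopping time, such that $M_S-M_0=\beta_Q$. It\^o's isometry gives $\E(\beta_Q-\beta_1)^2=\E|Q-1|$. Together with \eqref{constant}, this shows that
$$\E(c_0+M_S-\beta_1)^2\ll\epsilon^{\frac12}.$$
As $\beta_1$ is a standard Gaussian, Chebyshev's inequality yields $|\P[F\le x]-\Phi(x)|\ll h+\epsilon^{1/2}h^{-2}$ for every $h>0$. We take $h=\epsilon^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quantitative}]
Let $\sigma_{q,T}^2:=\sum_{|\gamma_j|\le T}w(\gamma_j)^2$. For large $T$, apply Theorem \ref{fourth} to $\sigma_{q,T}^{-1}\sum_{\chi\in\X_q}f_\chi^T$. Its parameters are at most $\En(q)\sigma_q^4/\sigma_{q,T}^4$ and $\kappa(q)\sigma_q^2/\sigma_{q,T}^2$. As $T\to\infty$ this variable tends in $L^2$ to $F_q:=\sigma_q^{-1}\sum_{\chi\in\X_q}f_\chi$. Since $\Phi$ is continuous, both $\P[F_q\le x]$ and $\P[F_q<x]$ are
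$$\Phi(x)+O\big((\En(q)+\kappa(q))^{1/6}\big),$$
uniformly in $x$. Take $x=-(\rho(q)-1)/\sigma_q$ and use Lemma \ref{model} with $V=\X_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that GI implies $\kappa(q)\to0$. Fix $k$ and a large $T$. A subspace of dimension at least $k$ contributes at most $1/k$ to the supremum defining $\kappa(q)$. If $\dim U<k$, then every $k$-tuple from $U$ is dependent. By GI, $U$ then contains a proportion $o(1)$ of the $O_T(\rho(q)\log q)$ elements of $Z(q)\cap[-T,T]$, uniformly in $U$. Using \eqref{tails} for the higher zeros, together with Lemma \ref{variance}, we get $\limsup\kappa(q)\ll1/k+1/T$. Thus $\kappa(q)\to0$.

Now \eqref{law} follows from Theorem \ref{quantitative}, FT and Lemma \ref{variance}. It shows that all limit points lie in $[\frac12,1]$. Prime moduli give the limit $\frac12$, and the products of the first $n$ odd primes give the limit $1$. If $\frac12<\eta<1$, write $\eta=\Phi(b)$ with $b>0$, and put $y_n:=2^{n+1}/b^2$. For large $n$, let $q_n$ be the product of the first $n-1$ odd primes and a prime in $[e^{y_n},2e^{y_n}]$. Then $\rho(q_n)=2^n$ and $\log q_n=y_n+O(n\log n)$, so that $2\rho(q_n)/\log q_n\to b^2$.
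\end{proof}

\section{Results under a multiplicity hypothesis}

We turn to Theorem \ref{subgroups}. The characters in a random subgroup are pairwise independent, but they satisfy many multiplicative relations. We will show that these relations are rarely mirrored by additive relations among the zeros. The reason is that $\X_q$ has exponent $2$, whereas $\R$ has no torsion.

In the first two lemmas $W$ is a finite vector space over $\F_2$, written additively. For $\phi:W\to\R$ put $\Delta_h\phi(x):=\phi(x+h)-\phi(x)$, and let $P_r(\phi)$ be the probability that $\Delta_{h_1}\cdots\Delta_{h_r}\phi(x)=0$ when $x,h_1,\dots,h_r$ are independent and uniform in $W$. In particular,
$$P_1(\phi)=\sum_t\P[\phi(x)=t]^2\le\max_t\P[\phi(x)=t].$$
The case $r=2$ of the next lemma is a variant of a result of Sanders \cite{Sa} on a question of Lovett. A related use of the same tools appears in \cite{BKM}.

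\begin{lemma}\label{torsion}
For each $r\ge1$ there is $c_r>0$ such that $P_r(\phi)\ll_rP_1(\phi)^{c_r}$ for all $W$ and $\phi$.
\end{lemma}

\begin{proof}
The graph $\Gamma\subset W\times\R$ of $\phi$ has $P_2(\phi)|\Gamma|^3$ additive quadruples. By the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV}, there is $\Gamma'\subset\Gamma$ with
$$|\Gamma'|\ge|W|/D,\qquad|\Gamma'+\Gamma'|\le D|\Gamma'|,\qquad D:=(2/P_2(\phi))^C,$$
where $C\ge1$ is absolute. Pl\"unnecke's inequality \cite[\S6.5]{TV} gives $|\Gamma'+\Gamma'+\Gamma'|\le D^3|\Gamma'|$. Let $W'$ be the projection of $\Gamma'$ to $W$. The triple sumset contains
$$(x,\phi(x))+2(y,\phi(y))=(x,\phi(x)+2\phi(y))\qquad(x,y\in W'),$$
and so has at least $|\Gamma'|\,|\phi(W')|$ elements. Hence $|\phi(W')|\le D^3$. Some value of $\phi$ is therefore taken with probability at least $D^{-4}$, and $P_1(\phi)\ge D^{-8}$. In other words $P_2(\phi)\le2P_1(\phi)^c$, with $c:=1/(8C)$.

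Now apply this inequality to $\Delta_{h_1}\cdots\Delta_{h_{r-1}}\phi$ and average over the $h_i$. By concavity $P_{r+1}(\phi)\le2P_r(\phi)^c$, and the lemma follows by induction.
\end{proof}

Recall that the Gowers seminorms of $g:W\to\mathbb C$ are defined by
$$\norm g_{U^r}^{2^r}:=\E_{x,h_1,\dots,h_r}\prod_{\varepsilon\in\{0,1\}^r}\mathcal C^{\varepsilon_1+\dots+\varepsilon_r}g(x+\varepsilon_1h_1+\dots+\varepsilon_rh_r),$$
where $\mathcal C$ is complex conjugation \cite[\S11.1]{TV}. Let $b_1,\dots,b_r$ be functions of $h=(h_1,\dots,h_r)$, bounded by $1$, such that $b_i$ does not depend on $h_i$. Then $r$ applications of the Cauchy--Schwarz inequality give, for every $x\in W$,
\begin{equation}\label{box}
\Big|\E_h\,g(x+h_1+\dots+h_r)\prod_{i\le r}b_i(h)\Big|\le\norm g_{U^r}.
\end{equation}

\begin{lemma}\label{randomclt}
Consider a sequence of spaces $W$, functions $g:W\to\R$ and integers $K=2^k\to\infty$. Suppose that
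$$\norm g_\infty\ll1,\qquad K\E g^2\ll1,\qquad K\E g^4\to0,\qquad K^A\norm g_{U^r}\to0$$
for all fixed integers $A,r\ge1$. If $\psi:\F_2^k\to W$ is a uniformly random linear map, then
$$\E_\psi\exp\Big(i\sum_{v\ne0}g(\psi(v))\Big)=\exp\Big(-\frac K2\E g^2\Big)+o(1).$$
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $K\E g^2\to\tau^2$. It suffices to show that the moments of $\sum_{v\ne0}g(\psi(v))$ tend to those of a centred Gaussian of variance $\tau^2$. The $m$-th moment is a sum over the partitions of $\{1,\dots,m\}$. A partition with blocks of sizes $m_1,\dots,m_b$ contributes
\begin{equation}\label{partition}
\sum_{\substack{v_1,\dots,v_b\ne0\\ \text{distinct}}}\E_\psi\prod_{i\le b}g(\psi(v_i))^{m_i}.
\end{equation}

Suppose first that some block is a singleton, say $m_1=1$. If $b=1$, then \eqref{partition} has modulus at most $K\norm g_{U^1}=o(1)$. If $b\ge2$, choose for each $i\ge2$ a linear form $\ell_i$ on $\F_2^k$ with $\ell_i(v_1)=1$ and $\ell_i(v_i)=0$. The law of $\psi$ does not change if we replace it by $\psi+\sum_{i\ge2}\ell_i(\cdot)h_i$, with the $h_i$ independent and uniform in $W$. The first factor becomes $g(\psi(v_1)+h_2+\dots+h_b)$, and the $i$-th factor does not depend on $h_i$. By \eqref{box}, the sum \eqref{partition} is $O_m(K^b\norm g_{U^{b-1}})=o(1)$.

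Now suppose that all $m_i\ge2$. There are $(1+o(1))K^b$ linearly independent tuples, and for these the $\psi(v_i)$ are independent and uniform. They contribute $(1+o(1))\prod_iK\E g^{m_i}$. Since $K\E|g|^3\le(K\E g^2)^{1/2}(K\E g^4)^{1/2}\to0$ and $g$ is bounded, this tends to $\tau^m$ if every $m_i$ equals $2$, and to $0$ otherwise.

There remain, for each $r<b$, the $O_m(K^r)$ tuples of rank $r$. Reorder such a tuple so that $v_1,\dots,v_r$ are independent and $v_1$ occurs in the expansion of $v_{r+1}$. Then $v_2,\dots,v_{r+1}$ are independent as well. Writing $g_i:=g(\psi(v_i))$, the expectation in \eqref{partition} is
$$\ll_m\E_\psi\prod_{i\le r+1}g_i^2\le\frac12\E_\psi\,(g_1^4+g_{r+1}^4)\prod_{i=2}^rg_i^2=\E g^4\,(\E g^2)^{r-1}=o(K^{-r}).$$
So only the pairings survive in the limit, and each contributes $\tau^m$.
\end{proof}

For the rest of the section we work under the hypotheses of Theorem \ref{subgroups}. We take $W=\X_q$, write $\E_\chi$ for the average over $W$, and put
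$$L:=\log q,\qquad s:=\sqrt{KL/2}\asymp L.$$
The left side of \eqref{DM1} is at least $1$ for large $q$, so $\rho(q)\gg_AL^A$ for every $A$. For $|\gamma|\le L^3$ we also have $m_\chi(\gamma)\le r_\chi(2\gamma,L^3)$. When $\gamma\ne0$ this follows by pairing $\gamma$ with $-\gamma$, and when $\gamma=0$ it holds because $m_\chi(0)$ is even. Hence
\begin{equation}\label{rare}
\E_\chi m_\chi(\gamma)\ll_AL^{-A}\qquad(|\gamma|\le L^3).
\end{equation}

\begin{lemma}\label{conditions}
Fix $T\ge2$. For $\omega\in\Omega$ define $g_\omega:W\to\R$ by $g_\omega(\chi):=f_\chi^T(\omega)/s$, and put
$$\tau^2:=\frac2L\,\E_\chi\sum_{|\gamma_\chi|\le T}w(\gamma_\chi)^2.$$
Then $\norm{g_\omega}_\infty\ll_T1$ and $\tau^2=1+O(1/T)+o(1)$. For all fixed $A,r\ge1$, each of the functions
$$K\E_\chi g_\omega^2-\tau^2,\qquad K\E_\chi g_\omega^4,\qquad K\E_\chi g_\omega g_{\omega'},\qquad K^A\norm{g_\omega}_{U^r}$$
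tends to $0$ in $L^1(\Omega\times\Omega)$.
\end{lemma}

\begin{proof}
The estimate for $\tau^2$ follows from Lemma \ref{variance} and \eqref{tails}. In the rest of the proof, implied constants may depend on $T$, on $r$ and on an arbitrarily large exponent $B$. Each $f^T_\chi$ has $O(L)$ terms of modulus at most $2$, which bounds $g_\omega$.

Expanding the square gives
$$|f_\chi^T|^2=\sum_{|\gamma_\chi|\le T}w(\gamma_\chi)^2+\sum_tc_\chi(t)e_t,\qquad|c_\chi(t)|\le4r_\chi(t,T),\qquad\sum_t|c_\chi(t)|\ll L^2.$$
By \eqref{DM1} we have $\sum_t|\E_\chi c_\chi(t)|^2\ll L^{2-B}$. Since $K/s^2=2/L$, Parseval's identity shows that the first function tends to $0$ in $L^2$. The same expansion gives
$$\int_\Omega|f_\chi^T|^4\ll L^2+L^2\max_tr_\chi(t,T).$$
By \eqref{DM2} the average of this over $\chi$ is $o(L^3)$. As $K/s^4\asymp L^{-3}$, this deals with the second function.

In $\E_\chi f_\chi^T(\omega)f_\chi^T(\omega')$, the coefficient of $e_\gamma(\omega)e_{\gamma'}(\omega')$ has modulus at most $4\E_\chi m_\chi(\gamma)m_\chi(\gamma')$. This is $O(L^{1-B})$ by \eqref{rare}, and its sum over $|\gamma|,|\gamma'|\le T$ is $O(L^2)$. So the third function tends to $0$ in $L^2$.

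For the last function, write
$$f_\chi^T=\sum_{j\le N}a_j(\chi)e_{\phi_j(\chi)},\qquad N\ll L,\qquad|a_j(\chi)|\le2,$$
where $\phi_j(\chi)$ is the $j$-th ordinate of $L(s,\chi)$ in $[-T,T]$. For the characters with fewer than $j$ such ordinates, set $a_j(\chi)=0$ and let the $\phi_j(\chi)$ be distinct numbers exceeding $T$. Then $P_1(\phi_j)\ll L^{-B}$, by \eqref{rare} and the lower bound for $\rho(q)$. If we expand the Gowers seminorm and integrate over $\omega$, only the parallelepipeds on which the $r$-th difference of $\phi_j$ vanishes remain. By Lemma \ref{torsion},
$$\int_\Omega\big\lVert\chi\mapsto a_j(\chi)e_{\phi_j(\chi)}(\omega)\big\rVert_{U^r}^{2^r}\,d\omega\le2^{2^r}P_r(\phi_j)\ll L^{-c_rB}.$$
The triangle inequality and H\"older's inequality now give $\int_\Omega\norm{g_\omega}_{U^r}\,d\omega\ll L^{-c_rB/2^r}$. This suffices, since $B$ is arbitrary.
\end{proof}

Write $K=2^k$, let $\psi:\F_2^k\to\X_q$ be a uniformly random homomorphism, and define functions on $\Omega$ by
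$$Y_\psi:=\frac1s\sum_{v\ne0}f_{\psi(v)},\qquad Y_\psi^T:=\frac1s\sum_{v\ne0}f^T_{\psi(v)}.$$

\begin{lemma}\label{truncation}
We have $\E_\psi\norm{Y_\psi}_2^2\ll1$. For fixed $T\ge2$ we have $\E_\psi\norm{Y_\psi-Y_\psi^T}_2^2\ll1/T+o(1)$, with an implied constant independent of $T$.
\end{lemma}

\begin{proof}
Put $h_\chi:=f_\chi-f_\chi^T$. The $\psi(v)$ with $v\ne0$ are uniform and pairwise independent, so
$$\E_\psi\norm{Y_\psi-Y_\psi^T}_2^2\le\frac K{s^2}\E_\chi\norm{h_\chi}_2^2+\frac{K^2}{s^2}\norm{\E_\chi h_\chi}_2^2.$$
By \eqref{tails}, the frequencies with $|\gamma|>L^3$ contribute $O(1/L)$ to $\norm{h_\chi}_2^2$, and hence also to $\norm{\E_\chi h_\chi}_2^2$. For the others we use $m^2=m+m(m-1)$, \eqref{DM1} and \eqref{rare}, and obtain
\begin{align*}
\E_\chi\norm{h_\chi}_2^2&\ll\frac{\log(qT)}T+\E_\chi r_\chi(0,L^3)+\frac1L\ll\frac LT+1,\\
\norm{\E_\chi h_\chi}_2^2&\ll L\max_{|\gamma|\le L^3}\E_\chi m_\chi(\gamma)+\frac1L\ll\frac1L.
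\end{align*}
Since $K/s^2=2/L$ and $K\asymp s$, the second assertion follows. The first is the same computation with $f_\chi$ in place of $h_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}]
Fix $\xi\in\R$ and $T\ge2$, and let $\Theta(\psi):=\int_\Omega e^{i\xi Y_\psi^T}$. Every subsequence of our moduli has a further subsequence along which the countably many limits in Lemma \ref{conditions} (with $A,r$ integers) hold almost everywhere. Along it, for almost all $(\omega,\omega')$, Lemma \ref{randomclt} applies both to $\xi g_\omega$ and to $\xi(g_\omega-g_{\omega'})$. By Fubini's theorem and dominated convergence,
$$\E_\psi\Theta(\psi)=e^{-\xi^2\tau^2/2}+o(1),\qquad\E_\psi|\Theta(\psi)|^2=e^{-\xi^2\tau^2}+o(1).$$
As the subsequence was arbitrary, these estimates hold along the whole sequence. They imply that $\E_\psi|\Theta(\psi)-e^{-\xi^2\tau^2/2}|^2\to0$. Letting $T\to\infty$ and using Lemma \ref{truncation}, we deduce that for every $\xi$,
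$$D_q(\xi):=\E_\psi\Big|\int_\Omega e^{i\xi Y_\psi}-e^{-\xi^2/2}\Big|\longrightarrow0.$$
Lemma \ref{truncation} also gives $D_q(\xi)\ll|\xi|$. By Esseen's smoothing inequality, for every $H>0$,
$$\E_\psi\sup_x\big|\P[Y_\psi\le x]-\Phi(x)\big|\ll\int_{-H}^H\frac{D_q(\xi)}{|\xi|}\,d\xi+\frac1H,$$
where the probability is taken on $\Omega$. Letting $q\to\infty$ and then $H\to\infty$ shows that the left side tends to $0$.

The map $\psi$ is injective with probability at least $1-K/\rho(q)=1-o(1)$. Conditionally on this, its image $V$ is a uniformly random subgroup of order $K$, and $X_V=K-1+sY_\psi$. Since $(K-1)/s=\sqrt{2K/L}+o(1)$, the first assertion follows from Lemma \ref{model} and Markov's inequality.

For the second, let $q_n$ be the product of the first $n$ odd primes, so that $\log q_{n+1}\sim\log q_n$. Given $b>0$, we can choose for each large $k$ one of these moduli with $\log q\sim2^{k+1}/b^2$. The first assertion, with $K=2^k$, produces races whose lower and upper densities tend to $\Phi(b)$. This covers $\frac12<\eta<1$, and the two endpoints follow by a diagonal argument.
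\end{proof}

\section{A limitation}

It remains to show that heavy repetition among the zeros keeps the density away from $1$.

\begin{proof}[Proof of Proposition \ref{limitation}]
Let $m(\gamma)$ be the multiplicity of $\gamma$ in $Z(q)$, and put $Y:=\sum_{\chi\in\X_q}f_\chi$. By Lemma \ref{variance} and \eqref{tails}, there is an absolute $T_0$ such that for large $q$,
$$\sum_{0<\gamma\le T_0}m(\gamma)w(\gamma)^2\ge\frac15\rho(q)\log q.$$
This sum has at most $\frac1{200}\log^2q$ non-zero terms, and $w(\gamma)^2\le4$. The Cauchy--Schwarz inequality gives
$$\E Y^2\ge\sum_{0<\gamma\le T_0}m(\gamma)^2w(\gamma)^2\ge2\rho(q)^2.$$
By the independence assumption, $Y$ has the law of $\sum_{\gamma>0}2m(\gamma)w(\gamma)\cos\theta_\gamma$, with independent uniform angles $\theta_\gamma$. Thus $Y$ is symmetric and $\E Y^4\le3(\E Y^2)^2$. The Paley--Zygmund inequality gives $\P[Y^2>\frac12\E Y^2]\ge\frac1{12}$, and so $\P[Y<-\rho(q)]\ge\frac1{24}$. We conclude by Lemma \ref{model}.
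\end{proof}

\end{document}
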